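\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Mirror Models for Iwahori-Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter group, Iwahori-Hecke algebra, quasiparabolic set,
bar operator, $W$-graph}

\begin{abstract}
Finite quasiparabolic sets for Coxeter groups of indefinite type are
constructed, together with a closed formula for their bar operators.
The formula reduces the Rains-Vazirani conjecture, for finite sets over
arbitrary Coxeter groups, to Bruhat graphs which are twin-free and
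Cartesian prime.
\end{abstract}

\maketitle

%------------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------------

In the Gelfand model of Adin, Postnikov and Roichman~\cite{APR}, a
generator $T_s$ of the Hecke algebra maps each basis vector $C_w$ into
the span of $C_w$ and $C_{sws}$. Rains and Vazirani~\cite{RV} introduced
a general source of actions of this kind, the {\it quasiparabolic sets}.
Their Conjecture~8.4, in the formulation of Marberg~\cite{Ma}, says that
every quasiparabolic set which is bounded below has a bar operator. Such
an operator yields a Kazhdan-Lusztig basis and a $W$-graph.

The conjecture was proved for parabolic quotients by Deodhar~\cite{De},
for classes of twisted involutions by Marberg~\cite{Ma}, and for the
finite classical groups by Lu~\cite{Lu}. For applications to Gelfand
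models see~\cite{MZ, Zh}.

The conjecture in general is not settled here. We study {\it finite}
quasiparabolic sets of {\it infinite} Coxeter groups. We construct a
large family of such sets and compute their bar operators. We then show
that the construction accounts for every finite quasiparabolic set whose
Bruhat graph has twin vertices.

%------------------------------------------------------------------------------
\subsection{Quasiparabolic Sets.}
%------------------------------------------------------------------------------

Let $(W,S)$ be a Coxeter system with set of reflections $R$. Let $X$ be
a $W$-set with a function $\hgt:X\to\ZZ$ such that
$|\hgt(sx)-\hgt(x)|\le 1$ for all $s\in S$. It is {\it quasiparabolic}
if, for all $r\in R$, $s\in S$ and $x\in X$,
\begin{itemize}
\item[(QP1)] $\hgt(rx)=\hgt(x)$ implies $rx=x$;
\item[(QP2)] $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$ imply $rx=sx$.
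\end{itemize}
All quasiparabolic sets below are finite and transitive.

Call $s\in S$ a {\it descent} of $x$ if $\hgt(sx)<\hgt(x)$, and an
{\it ascent} if $\hgt(sx)>\hgt(x)$. By~\cite[\S 2]{RV}, exactly one
element $x_0$ has no descent, and it is the only element of least
height. The same holds for ascents and greatest height. We normalize
$\hgt(x_0)=0$. The {\it Bruhat graph} of $X$ has an edge $x\to rx$
whenever $r\in R$ and $\hgt(x)<\hgt(rx)$. Its transitive closure is the
{\it Bruhat order}.

Let $M(X)$ be the free $\ZZ[v,v^{-1}]$-module with basis $X$.
By~\cite[Theorem 7.1]{RV}, the Hecke algebra of $W$ acts on it by
\begin{equation}\label{e.action}
H_sx:=\begin{cases}
sx, & \text{ if } \hgt(sx)>\hgt(x);\\
sx+(v-v^{-1})x, & \text{ if } \hgt(sx)<\hgt(x);\\
vx, & \text{ if } sx=x.
\end{cases}
\end{equation}
An additive map $\psi$ is {\it antilinear} if $\psi(va)=v^{-1}\psi(a)$.
A {\it bar operator} for $X$ is an antilinear map $\psi:M(X)\to M(X)$ with
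$$
\psi(x_0)=x_0,\qquad \psi H_s=H_s^{-1}\psi\qquad(\forall s\in S).
$$
We use the following facts from~\cite[\S 3]{Ma}. A bar operator, if it
exists, is unique and is an involution, and $\psi(x)-x$ is a combination
of elements below $x$ in the Bruhat order. In that case $M(X)$ has a
canonical basis, which makes $X$ the vertex set of a $W$-graph.

%------------------------------------------------------------------------------
\subsection{Mirror Sets.}
%------------------------------------------------------------------------------

\begin{defn}\label{d.fibration}
A {\em fibration} is a $W$-equivariant map $\pi:Z\to B$ of quasiparabolic
$W$-sets which is weakly increasing for the Bruhat orders.
\end{defn}

The identity map of $Z$ is a fibration. So is the projection
$W/W_J\to W/W_K$, for $W$ finite and $J\subseteq K\subseteq S$.

Fix a fibration. Write $b(x):=\hgt(\pi x)$, and let $N$ be the greatest
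height in $B$. The two extreme fibers are $F_+:=b^{-1}(N)$ and
$F_-:=b^{-1}(0)$. Put $F_k:=F_+$ for odd $k$ and $F_k:=F_-$ for even $k$.

Choose $m\ge 2$ and $\epsilon\in\{0,1\}$ with $N+\epsilon\ge 1$. The
{\it mirror set} is
$$
X:=Z\times\{0,1,\ldots,m-1\},
$$
with height function
\begin{equation}\label{e.height}
\hgt(x,i):=i(N+\epsilon)+\hgt(x)+
\begin{cases}
0, & \text{ if $i$ is even};\\
N-2b(x), & \text{ if $i$ is odd}.
\end{cases}
\end{equation}
We call $Z\times\{i\}$ the $i$-th {\it layer}. The group $W$ acts on the
first coordinate. For $1\le k<m$, let $\tau_k$ exchange $(f,k-1)$ with
$(f,k)$ for all $f\in F_k$, and fix the other elements. Define
$$
t_1:=\prod_{k\text{ odd}}\tau_k,\qquad t_2:=\prod_{k\text{ even}}\tau_k,
\qquad
\hat S:=\begin{cases}
S\cup\{t_1,t_2\}, & \text{ if } \epsilon=1;\\
S\cup t_1St_1\cup t_2St_2, & \text{ if } \epsilon=0.
\end{cases}
$$
Let $\hat W$ be any Coxeter group which acts on $X$, with its simple
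reflections acting as the permutations in $\hat S$. For example, one may
take the orders of their pairwise products as the Coxeter matrix.
Identity permutations and repetitions may be omitted.

\begin{theorem}\label{t.qp}
$X$ is a quasiparabolic $\hat W$-set.
\end{theorem}

Assume now that $Z$ has a bar operator $\psi$. Let $\beta$ be the
antilinear map which sends $x\in Z$ to the part of $\psi(x)$ supported
on the fiber of $x$. Then $G:=\psi\beta$ is linear. Put
$$
\kappa:=v^\epsilon,\qquad
G_i:=\begin{cases} G, & \text{ if $i$ is even};\\
G^T, & \text{ if $i$ is odd},\end{cases}
$$
where the transpose refers to the basis $Z$. Identify $M(X)$ with
$M(Z)^{\oplus m}$, and let $\beta$ act on each summand. Let $\GG$ be the
upper triangular block matrix with blocks
\begin{equation}\label{e.blocks}
\GG_{jj}:=G_j,\qquad
\GG_{ij}:=\kappa^{i-j}\,G_i\cdots G_{j-2}\,(G_{j-1}G_j-\kappa^2)
\qquad(i<j).
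\end{equation}
The product $G_i\cdots G_{j-2}$ is empty when $i=j-1$.

\begin{theorem}\label{t.bar}
$\Psi:=\GG\beta$ is a bar operator for $X$.
\end{theorem}

The construction may thus be iterated. It applies, for instance, to the
fixed-point-free involutions in $S_{2n}$, which are quasiparabolic
by~\cite{RV} and have a bar operator by~\cite{Ma}. For the regular
$W$-set it gives the following.

\begin{corollary}\label{c.diagrams}
Let $(W,S)$ be finite, with longest element $w_0$ and Poincar\'e
polynomial $W(q)$. Let $K\subsetneq S$, and let $N$ be the greatest
height in $W/W_K$.
\begin{itemize}
\item[(1)]
Add two new vertices to the Coxeter diagram. Join the first to every
vertex of $S\setminus K$, and the second to every vertex of
$S\setminus w_0Kw_0$, by edges labeled $4$. For every $m\ge 2$ the
resulting group has a quasiparabolic set with height generating function
$$
W(q)\,\bigl(1+q^{N+1}+\cdots+q^{(m-1)(N+1)}\bigr).
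$$
\item[(2)]
Let $K=S\setminus\{s\}$. Add one new vertex $s'$, with $m(s,s')=2$ and
$m(s',u)=m(s,u)$ for all $u\in K$. The resulting group has a
quasiparabolic set with height generating function $W(q)(1+q^N)$.
\end{itemize}
All these sets have bar operators, and hence carry finite $\hat W$-graphs.
\end{corollary}

For irreducible $W$, the group in (1) is neither finite nor affine unless
its diagram is $\tilde C_n$.

%------------------------------------------------------------------------------
\subsection{A Reduction Theorem.}
%------------------------------------------------------------------------------

Two distinct vertices of a graph are {\it twins} if every other vertex is
adjacent to both or to neither. In this subsection the directions of the
edges are ignored.

\begin{theorem}\label{t.reduction}
Let $W$ be any Coxeter group, and let $X$ be a finite transitive
quasiparabolic $W$-set with Bruhat graph $\Gamma$.
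\begin{itemize}
\item[(1)]
If $\Gamma$ has twins, then the set $Z$ of twin classes is a
quasiparabolic $W$-set, and $\Gamma$ is the Bruhat graph of a mirror set
of the identity fibration of $Z$. If $Z$ has a bar operator then so does
$X$, and it is given by~(\ref{e.blocks}).
\item[(2)]
The prime factors of $\Gamma$ for the Cartesian product are Bruhat graphs
of quasiparabolic $W$-sets. If these have bar operators then so does $X$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.minimal}
A finite counterexample of least size to the Rains-Vazirani conjecture
would have a twin-free and Cartesian prime Bruhat graph. Over every
Coxeter group, the conjecture holds for all finite sets whose Bruhat
graph has no induced path on four vertices.
\end{corollary}

%------------------------------------------------------------------------------
\section{Proof of Theorem~\ref{t.qp}}
%------------------------------------------------------------------------------

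%------------------------------------------------------------------------------
\subsection{A Combinatorial Lemma.}
%------------------------------------------------------------------------------

We first restate the axioms in terms of simple reflections alone. The
next definition is a graph version of the special matchings of Brenti,
Caselli and Marietti~\cite{BCM}.

\begin{defn}
Let $\Gamma$ be a finite acyclic directed graph without multiple edges.
A {\em matching} of $\Gamma$ is an automorphism $\sigma$ of the
undirected graph, with $\sigma^2=1$, such that
\begin{itemize}
\item[(1)] $x$ and $\sigma x$ are equal or adjacent, for every vertex $x$;
\item[(2)] $x\to y$ and $y\ne\sigma x$ imply $\sigma x\to\sigma y$.
\end{itemize}
\end{defn}

\begin{observation}\label{o.matchings}
A product of matchings with disjoint supports is a matching. So is the
conjugate of a matching by an automorphism of the directed graph.
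\end{observation}

\begin{lemma}\label{l.graph}
Let $W$ act on the vertex set $X$ of $\Gamma$. Assume that
\begin{itemize}
\item[(a)] every $s\in S$ acts as a matching;
\item[(b)] for all vertices $y$ but one, $sy\to y$ for some $s\in S$.
\end{itemize}
Then $X$ is a transitive quasiparabolic $W$-set, its height function is
the in-degree, and its Bruhat graph is $\Gamma$. Conversely, the Bruhat
graph of a quasiparabolic set satisfies (a) and (b), and its in-degrees
are the heights.
\end{lemma}

\begin{proof}
Denote the in-degree by $d$. If $s$ is a matching and $x\to sx$, then $s$
maps the edges entering $x$ bijectively onto the edges entering $sx$
other than $x\to sx$. Thus
\begin{equation}\label{e.step}
x\to sx\ \Longrightarrow\ d(sx)=d(x)+1.
\end{equation}
For a Bruhat graph, (a) follows from (QP1) and (QP2), and (b) holds since
only $x_0$ has no descent. By (\ref{e.step}) and transitivity, $d=\hgt$.
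This proves the converse.

Now assume (a) and (b). By acyclicity the action is transitive, and the
exceptional vertex is the only source. We claim that $x\to y$ implies
$d(x)<d(y)$, and argue by induction on $y$ along a linear extension of
$\Gamma$. By considering a longest path from $x$ to $y$, we may assume
that the edge $x\to y$ is the only such path.

Choose $s$ with $sy\to y$. If $sy=x$, use (\ref{e.step}). Otherwise
$sx\to sy$. If $sx=x$ or $x\to sx$, we would get a longer path from $x$
to $y$. Hence $sx\to x$, and
$$
d(x)=d(sx)+1<d(sy)+1=d(y).
$$
This proves the claim.

Let $r=wsw^{-1}$ and $rx\ne x$. Then $\{x,rx\}$ is the image under $w$ of
an edge $\{y,sy\}$, so it is an edge. The claim now gives (QP1), and
together with (a) it gives (QP2). Finally, the Bruhat graph is a subgraph
of $\Gamma$ with the same in-degrees, so it equals $\Gamma$.
\end{proof}

%------------------------------------------------------------------------------
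\subsection{The Mirror Graph.}\label{s.graph}
%------------------------------------------------------------------------------

Call an edge $x\to y$ of the Bruhat graph of $Z$ {\it vertical} if
$\pi x=\pi y$, and {\it horizontal} otherwise. Both classes of edges are
$W$-invariant. A horizontal edge $x\to y$ has $b(x)<b(y)$, by
Definition~\ref{d.fibration}.

The {\it mirror graph} on $X$ has the following edges.
\begin{itemize}
\item[1.]
A vertical edge $x\to y$ gives $(x,i)\to(y,i)$ for all $i$.
\item[2.]
A horizontal edge $x\to y$ gives $(x,i)\to(y,i)$ for even $i$, and
$(y,i)\to(x,i)$ for odd $i$. It also gives $(x,i)\to(y,j)$ and
$(y,i)\to(x,j)$ for all $i<j$.
\item[3.]
If $\epsilon=1$, then $(x,i)\to(x,j)$ for all $x\in Z$ and $i<j$.
\end{itemize}
This graph is acyclic, because $(i,(-1)^ib(x),\hgt(x))$ increases
lexicographically along each edge. Every $s\in S$ is a matching of it,
since $s$ is a matching of $Z$ and preserves the layers.

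\begin{observation}\label{o.tau}
$\tau_k$ is a matching if $\epsilon=1$, and an automorphism of the
directed graph if $\epsilon=0$.
\end{observation}

Indeed, $\tau_k$ exchanges the vertical edges in $F_k\times\{k-1\}$ with
those in $F_k\times\{k\}$, and keeps their directions. Let $\{f,y\}$ be
horizontal, with $f\in F_k$. The vertex $(y,j)$ is fixed by $\tau_k$ and
is adjacent to both $(f,k-1)$ and $(f,k)$. By the choice of $F_k$, both
edges leave $(y,j)$ if $j\le k-1$, and both enter it if $j\ge k$. Among
the edges of the third kind, only the edges $(f,k-1)\to(f,k)$ are
reversed.

By Observations~\ref{o.matchings} and~\ref{o.tau}, all elements of
$\hat S$ are matchings. It remains to check condition (b). Suppose that
no $s\in S$ satisfies $s(x,i)\to(x,i)$.

If $i$ is even then $x=x_0$. Hence $\pi x$ has no descent, and
$x\in F_-$. If $i$ is odd then $\pi x$ has no ascent, and $x\in F_+$.
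Thus either $(x,i)=(x_0,0)$, or $i\ge 1$ and $x\in F_i$. In the second
case let $t\in\{t_1,t_2\}$ have $\tau_i$ as a factor.

If $\epsilon=1$, then $t(x,i)=(x,i-1)\to(x,i)$. If $\epsilon=0$, then
$N\ge 1$, so some $s\in S$ moves $\pi x$. Then $sx\notin F_i$, and
$$
tst(x,i)=(sx,i-1)\to(x,i).
$$
So Lemma~\ref{l.graph} applies. The function (\ref{e.height}) vanishes at
$(x_0,0)$, and increases by one along every edge $y\to\sigma y$ with
$\sigma\in\hat S$. By (\ref{e.step}) it is the in-degree.
\qed

%------------------------------------------------------------------------------
\section{The Bar Operator}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
\subsection{Intertwiners between Layers.}
%------------------------------------------------------------------------------

For $s\in S$, let $H_s^{(i)}$ be the operator on $M(Z)$ by which $H_s$
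acts on the $i$-th layer. It depends only on the parity of $i$, and
$H_s^{(0)}$ is the original action on $M(Z)$. By (\ref{e.action}), its
matrix is symmetric. Let $P_k$ be the coordinate projection of $M(Z)$
onto the span of $F_k$.

\begin{lemma}\label{l.G}
We have $\beta^2=1$ and, for all $i$, $k$ and $s\in S$,
\begin{itemize}
\item[(1)] $\beta H_s^{(i)}=(H_s^{(i+1)})^{-1}\beta$;
\item[(2)] $G_iH_s^{(i+1)}=H_s^{(i)}G_i$;
\item[(3)] $P_kG_{k-1}=P_k$ and $G_kP_k=P_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\psi$ is triangular for the Bruhat order, and $\pi$ is
increasing. Hence $(\psi-\beta)(x)$ involves only elements $y$ with
$b(y)<b(x)$. It follows from $\psi^2=1$ that $\beta^2=1$, and then that
$G-1$ strictly lowers $b$. Therefore $G^T-1$ strictly raises $b$. These
two facts give (3).

To prove (1) it suffices to take $i=0$, as $\beta^2=1$. Write
$H:=H_s^{(0)}$, $H':=H_s^{(1)}$ and $Q:=v-v^{-1}$, so that $H^{-1}=H-Q$.

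\smallskip

\noindent{\bf Case (a).} $F$ is a fiber with $sF=F$. Both the span of $F$
and the span of its complement are $H$-stable, and $H=H'$ on the former.
For $x\in F$, the $F$-part of $\psi Hx=H^{-1}\psi x$ is
$\beta Hx=H^{-1}\beta x$.

\smallskip

\noindent{\bf Case (b).} $F$ is a fiber, and $b$ is larger on $sF$ than on
$F$. For $x\in F$ we have $\psi(sx)=H^{-1}\psi(x)$, and $\psi(x)$ has no
part in $sF$. Taking $sF$-parts gives $\beta(sx)=s\beta(x)$. Identify
$sF$ with $F$ by means of $s$. On the span of $F\cup sF$ we then have
$$
H=\begin{pmatrix}0&1\\1&Q\end{pmatrix},\qquad
H'=\begin{pmatrix}Q&1\\1&0\end{pmatrix},\qquad
\beta H\beta=\begin{pmatrix}0&1\\1&-Q\end{pmatrix}=(H')^{-1}.
$$

\smallskip

This proves (1). Consequently $GH'=\psi H^{-1}\beta=HG$. Transposing
gives $G^TH=H'G^T$, which completes (2).
\end{proof}

%------------------------------------------------------------------------------
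\subsection{Proof of Theorem~\ref{t.bar}}
%------------------------------------------------------------------------------

Formula (\ref{e.action}) defines an operator $H_\sigma$ for every
matching $\sigma$ of the mirror graph. Call $\sigma$ {\it compatible} if
$\Psi H_\sigma=H_\sigma^{-1}\Psi$.

\begin{proposition}\label{p.compatible}
\begin{itemize}
\item[(1)] Every $s\in S$ is compatible.
\item[(2)] If $\epsilon=1$, then every $\tau_k$ is compatible. If
$\epsilon=0$, then $\Psi$ commutes with every permutation $\tau_k$.
\item[(3)] A product of compatible matchings with disjoint supports is
compatible.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{l.G}(2), $G_{j-1}G_j$ commutes with
$H_s^{(j-1)}=H_s^{(j+1)}$, and hence
$$
\GG_{ij}H_s^{(j+1)}=H_s^{(i)}\GG_{ij}\qquad(i\le j).
$$
Now apply Lemma~\ref{l.G}(1).

\smallskip

(2) Define two linear maps from the span of $F_k$ to $M(X)$ by
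$$
Ef:=(f,k-1)-\kappa^{-1}(f,k),\qquad
\bar Ef:=(f,k-1)-\kappa\,(f,k).
$$
We claim that
\begin{equation}\label{e.junction}
\GG\bar E=\kappa^2E,\qquad E^T\GG=\bar E^T.
\end{equation}

The $i$-th component of $\GG\bar Ef$ is
$(\GG_{i,k-1}-\kappa\,\GG_{ik})f$, and $G_kf=f$ by Lemma~\ref{l.G}(3).
This component is $0$ for $i>k$ and $-\kappa f$ for $i=k$. For $i=k-1$ it
is
$$
G_{k-1}f-(G_{k-1}G_k-\kappa^2)f=\kappa^2f.
$$
For $i\le k-2$ it is the image under $\kappa^{i-k+1}G_i\cdots G_{k-3}$ of
$$
(G_{k-2}G_{k-1}-\kappa^2)f-G_{k-2}(G_{k-1}G_k-\kappa^2)f
=\kappa^2(G_{k-2}f-f),
$$
which vanishes since $G_{k-2}=G_k$. This proves the first identity.

The $j$-th block of $E^T\GG$ is $P_k(\GG_{k-1,j}-\kappa^{-1}\GG_{kj})$,
and $P_kG_{k-1}=P_k$. This block is $0$ for $j<k-1$ and $P_k$ for
$j=k-1$. For $j=k$ it is
$$
\kappa^{-1}P_k(G_{k-1}G_k-\kappa^2-G_k)=-\kappa P_k.
$$
For $j>k$ it vanishes, since $\GG_{k-1,j}=\kappa^{-1}G_{k-1}\GG_{kj}$.
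This proves the second identity.

The map $\beta$ is antilinear and commutes with $P_k$. So
(\ref{e.junction}) gives $\Psi E=\kappa^2E\beta$ and
$E^T\Psi=\beta E^T$. Put $L:=\kappa EE^T$. Then
$$
\Psi L=\kappa^{-1}\Psi EE^T=\kappa E\beta E^T=L\Psi.
$$
If $\epsilon=0$, then $\tau_k=1-L$. If $\epsilon=1$, then
$H_{\tau_k}=v-L$ and $H_{\tau_k}^{-1}=v^{-1}-L$. Both assertions follow.

\smallskip

(3) If $\sigma$ and $\sigma'$ have disjoint supports, then $H_\sigma$ and
$H_{\sigma'}$ commute, and $H_{\sigma\sigma'}=v^{-1}H_\sigma H_{\sigma'}$.
\end{proof}

By the proposition, every element of $\hat S$ is compatible; for
$\epsilon=0$ note that $H_{tst}=tH_st$ when $t\in\{t_1,t_2\}$. On layer
$0$ we have $\Psi=G\beta=\psi$, so $\Psi$ fixes $(x_0,0)$.
\qed

%------------------------------------------------------------------------------
\subsection{Proof of Corollary~\ref{c.diagrams}}
%------------------------------------------------------------------------------

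Put $K':=w_0Kw_0$, and take the fibration $W\to W/W_{K'}$. The set $W$
has the usual bar operator. The extreme fibers are $F_+=W_Kw_0$ and
$F_-=W_{K'}$. The height generating function of $W/W_{K'}$ is
palindromic, so by (\ref{e.height}) the $i$-th layer contributes
$q^{i(N+\epsilon)}W(q)$.

If $u\in K$, then $u$ preserves $F_+$ and commutes with $t_1$. If
$u\in S\setminus K$, then $uF_+\cap F_+=\emptyset$. In this case $t_1$
and $ut_1u$ have disjoint supports, so $(ut_1)^4=1$. The same holds for
$K'$ and $t_2$. Also $t_1$ and $t_2$ have disjoint supports. For
$\epsilon=1$ these are the relations of the diagram in (1).

For (2) take $\epsilon=0$ and $m=2$. Then $t_2=1$, and the only new
generator is $s':=t_1st_1$. We have $(ss')^2=(st_1)^4=1$, and $s'u$ is
conjugate to $su$ for $u\in K$. Now apply Theorems~\ref{t.qp}
and~\ref{t.bar}.
\qed

%------------------------------------------------------------------------------
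\section{Proof of Theorem~\ref{t.reduction}}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
\subsection{Twins.}
%------------------------------------------------------------------------------

Two vertices are twins exactly when their transposition is an
automorphism of the undirected graph. So $X$ splits into twin classes.
Each class is a clique or an independent set, and two classes are joined
either completely or not at all. By transitivity all classes have the
same size $m\ge 2$ and the same type. Put $\epsilon:=1$ for cliques and
$\epsilon:=0$ for independent sets.

Label the elements of a class $\zeta$ as $(\zeta,0),\ldots,(\zeta,m-1)$,
in weakly increasing order of height. The second coordinate defines the
layers. Call the transposition of $(\zeta,k-1)$ and $(\zeta,k)$
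{\it tight} if their heights differ by $\epsilon$.

Adjacent vertices have different heights. So every other neighbor of a
tight pair lies either above both of its members or below both. Hence a
tight transposition is a matching if $\epsilon=1$, and an automorphism of
the directed graph if $\epsilon=0$.

For $s\in S$ define $s_0(\zeta,i):=(s\zeta,i)$.

\medskip

\noindent{\bf Step 1.} {\it Each $s_0$ is a matching. If $\epsilon=0$,
then $s=ts_0t^{-1}$ for some product $t$ of tight transpositions. If
$\epsilon=1$, then $s$ is a product of $s_0$ and tight transpositions,
all with disjoint supports.}

Suppose that $s\zeta\ne\zeta$, and let $a,a'\in\zeta$ have
$\hgt(a)<\hgt(a')$. Then $\hgt(sa)\le\hgt(a')$. Equality is impossible,
as $sa$ is adjacent to $a$ and thus to $a'$. Therefore
$\hgt(sa)\le\hgt(sa')$. It follows that, after relabeling elements of
equal height in $\zeta$ and in $s\zeta$, the maps $s$ and $s_0$ agree on
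$\zeta\cup s\zeta$.

If $\epsilon=0$, this relabeling is a product of tight transpositions,
and $s$ fixes pointwise each class that it preserves. If $\epsilon=1$, no
relabeling is needed, and $s$ acts on each class that it preserves by
disjoint tight transpositions. This gives the two formulas.

In the first case $s_0$ is a matching by Observation~\ref{o.matchings}.
In the second, $s_0$ fixes the edges which these transpositions reverse,
and it treats the direction of every other edge as $s$ does.

\medskip

\noindent{\bf Step 2.} {\it Edges between different layers point to the
higher layer.}

This is clear inside a class. Let $\eta=s\zeta\ne\zeta$, and suppose that
$(\eta,j)\to(\zeta,i)$ with $j>i$. Applying $s_0$ gives
$(\zeta,j)\to(\eta,i)$. Then
$$
\hgt(\eta,j)<\hgt(\zeta,i)\le\hgt(\zeta,j)<\hgt(\eta,i)\le\hgt(\eta,j),
$$
a contradiction. Every pair of adjacent classes is a $W$-translate of a
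pair $\{\zeta,s\zeta\}$. The matchings $s_0$ preserve the layers and
never reverse an edge between different layers, so the claim follows.

\medskip

\noindent{\bf Step 3.} {\it $Z$ is quasiparabolic, and its Bruhat graph
is layer $0$.}

The element $x_0$ lies in layer $0$. Any other $(\zeta,0)$ has a descent
$s$. Since $(\zeta,0)$ is lowest in its class, $s\zeta\ne\zeta$, and
$(s\zeta,0)\to(\zeta,0)$. Now apply Lemma~\ref{l.graph}.

\medskip

\noindent{\bf Step 4.} {\it Layer $k$ is layer $k-1$ with all edges
reversed.}

By Step 1 and transitivity, there is a tight pair $(\zeta,k-1)$,
$(\zeta,k)$. Let $\eta$ be adjacent to $\zeta$. By Step 2,
$(\eta,k-1)\to(\zeta,k)$ and $(\zeta,k-1)\to(\eta,k)$. By tightness,
$$
(\eta,k-1)\to(\zeta,k-1),\qquad (\zeta,k)\to(\eta,k).
$$
Thus $\zeta$ is a sink in layer $k-1$ and a source in layer $k$.

Consider any orientation of the graph of $Z$ for which all $s\in S$ are
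matchings. The directions of the edges at a vertex $\xi$ determine those
at $s\xi$. So the orientation is determined by the directions at one
vertex. Layer $k$ and the reverse of layer $k-1$ are two such
orientations, and they agree at $\zeta$. This proves Step 4.

\medskip

Steps 2--4 identify $\Gamma$ with the mirror graph of the identity
fibration of $Z$. Here $N+\epsilon\ge 1$, as $\Gamma$ is connected. The
sink of a layer is unique, so the proof of Step 4 also shows that the
tight transpositions are exactly the $\tau_k$.

If $Z$ has a bar operator, form $\Psi$ as in Theorem~\ref{t.bar}. By
Step 1 and Proposition~\ref{p.compatible}, the given action of each
$s\in S$ on $X$ is compatible with $\Psi$. This proves (1).

%------------------------------------------------------------------------------
\subsection{Cartesian Products.}
%------------------------------------------------------------------------------

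Write the connected undirected graph $\Gamma$ as a Cartesian product of
prime graphs $\Gamma_1,\ldots,\Gamma_r$. By~\cite[Ch.~6]{HIK}, every
automorphism has the form $(x_i)_i\mapsto(\varphi_i(x_{p(i)}))_i$, where
$p$ is a permutation and the $\varphi_i:\Gamma_{p(i)}\to\Gamma_i$ are
isomorphisms.

A matching changes at most one coordinate of each vertex. Suppose that it
has $p(i)=j\ne i$. Then $p(j)=i$ and $\varphi_j=\varphi_i^{-1}$, so it
changes two coordinates of any vertex with $x_i\ne\varphi_i(x_j)$. Hence
$p$ is the identity, and at most one $\varphi_i$ is nontrivial. In other
words, each $s\in S$ acts on a single factor.

The generators acting on the other factors are transitive on their
product, and they preserve the direction of every edge parallel to
$\Gamma_i$. Thus the orientation of $\Gamma$ is a product of orientations
of the factors. The copy of $\Gamma_i$ through $x_0$ satisfies
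Lemma~\ref{l.graph}, and defines a quasiparabolic set $X_i$. Then
$M(X)=\bigotimes_iM(X_i)$, with each $H_s$ acting on its own factor. The
tensor product of the bar operators is a bar operator. This proves (2).
\qed

%------------------------------------------------------------------------------
\subsection{Proof of Corollary~\ref{c.minimal}}
%------------------------------------------------------------------------------

The first assertion is immediate from Theorem~\ref{t.reduction}. A graph
with at least two vertices and no induced path on four vertices has
twins~\cite{CLS}. By Step 3, the Bruhat graph of $Z$ is an induced
subgraph of $\Gamma$, so it has no such path either. The second assertion
follows by induction.
\qed

%------------------------------------------------------------------------------
\section{Remarks and Questions}
%------------------------------------------------------------------------------

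%------------------------------------------------------------------------------
\subsection{Examples}
%------------------------------------------------------------------------------

The smallest cases are classical. For the identity fibration of
$S_n/S_{n-1}$ and $m=2$, the mirror set is $B_n/B_{n-1}$ if $\epsilon=1$,
and $D_n/D_{n-1}$ if $\epsilon=0$. In contrast, duplicating the second
vertex of $A_4$ gives a hyperbolic diagram, a $4$-cycle with a pendant
vertex. Corollary~\ref{c.diagrams}(2) provides this group with a
quasiparabolic set of size $240$. For other finite quasiparabolic sets
see~\cite[\S 9]{RV}.

The canonical basis of a mirror set may have negative coefficients. Let
$Z=\{x_0,a,a',c\}$ be the regular set of $A_1\times A_1$, with top
element $c$. Take the identity fibration, $m=2$ and $\epsilon=1$.
Identify $Z$ with layer $0$, and put $z:=(c,1)$. Then the canonical basis
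element at $z$ is
$$
z+v^{-1}c+v^{-2}(a+a')+(v^{-3}-v^{-1})x_0.
$$

Formula (\ref{e.blocks}) was suggested by regarding $G$ as an
intersection matrix of vanishing cycles, pulled back along a real
polynomial of degree $m$. In spirit, the passage from $W$ to $\hat W$ is
close to the Long-Moody construction~\cite{Lo} and to Katz's middle
convolution~\cite{Ka}. The proofs above do not use these analogies.

%------------------------------------------------------------------------------
\subsection{Questions}
%------------------------------------------------------------------------------

\begin{question}
Is the Bruhat graph of every finite quasiparabolic set obtained from
those of finite Coxeter groups by Cartesian products and mirror
constructions?
\end{question}

For finite $W$, the height generating function of a quasiparabolic set is
palindromic~\cite[\S 8]{RV}. This also holds for the sets in
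Corollary~\ref{c.diagrams}.

\begin{question}
Is it palindromic for every finite transitive quasiparabolic set of an
arbitrary Coxeter group?
\end{question}

\end{document}
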